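\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\g{\mathfrak g}
\def\H{\mathcal H}
\def\wt{\widetilde}
\def\fs{\omega_{FS}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{\bf Holomorphic maps preserving invariant $(p,p)$-forms on Hermitian symmetric spaces of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $M=\prod_b M_b$ be a Hermitian symmetric space of compact type and of dimension $n$, with irreducible factors $M_b$. Let $\omega_b$ be the pull-back to $M$ of the Fubini--Study form $\fs$ under the minimal embedding of $M_b$, and fix a K\"ahler form $\omega=\sum c_b\omega_b$. We study holomorphic maps $F_j:U\to\P^{N_j}$, defined on a connected open set $U\subset M$, that satisfy
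\begin{equation}\label{main}
\omega^p=\sum_{j=1}^m\lambda_jF_j^*\fs^p,\qquad \lambda_j>0,\quad 1\le p\le n.
\end{equation}
A map of generic rank less than $p$ contributes nothing, so \emph{we always assume that $\operatorname{rank}F_j\ge p$}. Call $F$ \emph{standard} if $F^*\fs=\sum d_b\omega_b$ for some integers $d_b\ge0$. By Calabi's theorem \cite{Ca}, such a map extends to $M$, and up to an isometric linear embedding it is the equivariant map given by the sections of $\mathcal O(d_1,d_2,\dots)$. Our first result is the following.

\begin{theorem}\label{A}
Suppose that $F_1,\dots,F_m$ satisfy \eqref{main}, or only its scalar consequence
\begin{equation}\label{trace}
\omega^n=\sum_{j=1}^m\lambda_jF_j^*\fs^p\wedge\omega^{n-p}.
\end{equation}
Assume that each $F_j(U)$ lies in a projective variety of dimension $\operatorname{rank}F_j$. If $M$ is irreducible, it suffices that this variety have dimension at most $n$. Then every $F_j$ is standard.
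\end{theorem}

\begin{corollary}\label{cor}
Let $M$ be irreducible and $1\le p\le n$. Let $Y_j$ be connected projective manifolds of dimension at most $n$, with projectively induced K\"ahler forms $\omega_{Y_j}$. Suppose that holomorphic maps $F_j:U\to Y_j$ satisfy $\omega^p=\sum\lambda_jF_j^*\omega_{Y_j}^p$, with $\lambda_j>0$ and no term identically zero. Then each $F_j$ extends to a biholomorphism $M\to Y_j$ that is an isometry up to a constant factor.
\end{corollary}

The theorem of Fang, Huang and Xiao \cite{FHX} is the case $p=n$, $(Y_j,\omega_{Y_j})=(M,\omega)$; comparing total volumes shows that the constant factor is then one. Theorem \ref{A} extends their result to all degrees $p$, to reducible $M$, and to targets that need not be symmetric, homogeneous or smooth. In the next two theorems nothing at all is assumed about the images.

\begin{theorem}\label{B}
Let $M$ be irreducible of Fano index $\iota$, and let $p\le\iota-2$. Then \eqref{main} implies that every $F_j$ is standard. In particular, this holds for $M=\P^n$ and every $p<n$.
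\end{theorem}

\begin{theorem}\label{C}
If a holomorphic map $F:U\to\P^N$ satisfies $\omega^n=\lambda F^*\fs^n$, then $F$ is standard.
\end{theorem}

Recall that $\iota=a+b$ for the Grassmannian of $a$-planes in $\C^{a+b}$ and $\iota=n$ for the hyperquadric. The index is $2k-2$ and $k+1$ for the orthogonal and symplectic Grassmannians of $k$-planes in $\C^{2k}$, and it is $12$ and $18$ for the two exceptional spaces.

We expect that \eqref{main} alone always forces the $F_j$ to be standard, but we do not prove this. The case left open is that in which $m\ge2$, $p\ge2$, some $F_j$ has a transcendental image, and either $p>\iota-2$ or $M$ is reducible.

\medskip
Questions of this kind go back to Calabi \cite{Ca}. Equations with several summands appeared in the work of Clozel and Ullmo \cite{CU} on modular correspondences. For bounded symmetric domains, Mok and Ng \cite{MN} settled the volume-preserving problem, and Mok \cite{Mo} asked the corresponding question for $(p,p)$-forms; see Yuan \cite{Y} for partial answers. In the noncompact setting with $p=1$, componentwise rigidity was recently proved by Yuan and Zhang \cite{YZ} for ball sources, and by Xiao \cite{X} for irreducible sources of dimension at least two.

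For compact type, three cases of \eqref{main} were known. Huang and Yuan \cite{HY} treated $p=1$, allowing also certain negative coefficients. Fang, Huang and Xiao \cite{FHX} treated $p=n$ for self-maps of an irreducible space. Chan and Yuan \cite{CY} showed by a pointwise argument that $F^*\omega$ is determined when $m=1$ and $p<n$; Theorem \ref{C} supplies the missing top degree. We shall use the following special case of \cite[Theorem 1.2]{HY}.

\smallskip\noindent
{\bf (HY)} {\it If $M$ is irreducible and $p=1$, then \eqref{main} implies that every $F_j$ is standard.}

\medskip
We now indicate the ideas of the proofs. As in \cite{FHX}, we polarize the equation and work along the Segre family. The new difficulty is that, for a general target, the polarized potential of $F_j^*\fs$ may be reducible, and the poles of different summands may cancel. For Theorem \ref{A} we do not try to separate these poles. We first prove algebraicity by Liouville's theorem. We then degenerate the equation along the Segre family to a smaller symmetric space, and obtain by induction an inequality between intersection numbers. Integration over the real locus shows that equality holds, and the equality case gives the theorem. No classification is used. For Theorem \ref{B} the maps may a priori be transcendental, so we cannot integrate. Instead we show that an extra factor of a potential would produce a pole that cannot cancel.

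Polarization on a Zariski closure, and the irreducibility of the lifted Segre family, are also used by Xiao \cite{X}. Our proof of the irreducibility adapts the monodromy argument of \cite{FHX}. The smaller symmetric spaces are the characteristic subspaces of Mok and Tsai \cite{MT}. The proof of Theorem \ref{C} follows the idea of Hulin's extension theorem for Einstein submanifolds \cite{Hu}.

The paper is organized as follows. In \S2 we collect the facts about the Segre family, and \S3 contains the algebraicity lemma. Theorem \ref{A} and Corollary \ref{cor} are proved in \S4, Theorem \ref{B} in \S5, and Theorem \ref{C} in \S6.

\section{The Segre family and its degeneration}

\subsection{Polarization}
Write $M=G/P$ with $G$ simply connected and semisimple, so that $\g$ is the Lie algebra of holomorphic vector fields on $M$. Let $K\subset G$ be the compact form preserving $\omega$. The conjugate manifold of $M$ is $M'=G/P^-$, and $G$ acts diagonally on $M\times M'$.

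Let $\partial,\partial'$ be the differentials in $z\in M$ and in $\xi\in M'$. For a holomorphic function $\Phi(z,\xi)$ put
$$\theta_\Phi=\partial\partial'\log\Phi .$$
We regard this both as a $2$-form and as a pairing between $T_zM$ and $T_\xi M'$. It does not change when $\Phi$ is multiplied by $f(z)g(\xi)$, so it is defined for sections of an exterior product $L\boxtimes L'$ of line bundles. If $F$ has homogeneous components $F^k$ and $\Phi_F=\sum F^k(z)\overline{F^k}(\xi)$, then $\theta_{\Phi_F}$ is the polarization of $F^*\fs$. We write $\Phi_j=\Phi_{F_j}$.

Let $\rho_b$ be the section attached in this way to the minimal embedding of $M_b$, and let $D_b=\{\rho_b=0\}$. The form $\theta=\sum c_b\theta_{\rho_b}$ is $G$-invariant, and it is nondegenerate off $\bigcup D_b$. Define an endomorphism $A_\Phi$ of $T_zM$ by
$$\theta_\Phi(u,v)=\theta(A_\Phi u,v).$$
Let $\sigma_k$ denote the $k$-th elementary symmetric function of the eigenvalues. Then \eqref{trace} becomes
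\begin{equation}\label{pol}
\sum_j\lambda_j\,\sigma_p(A_{\Phi_j})=\binom np .
\end{equation}
An \emph{invariant endomorphism} $C$ is one that acts on each $TM_b$ by a constant $C_b\ge0$. For example, $A_{\rho_b}$ is invariant.

When $M$ is irreducible we drop the index $b$, and $D$ is the Segre family of \cite{FHX}. We recall three standard facts; see \cite[\S2 and \S7]{FHX} for (S1) and (S3).
\begin{itemize}
\item[(S1)] The divisor $D$ is reduced and irreducible. Its fibres $D_z\subset M'$ are irreducible ample divisors, and they are distinct for distinct $z$. The same holds for the fibres $D_\xi\subset M$.
\item[(S2)] Let $\alpha$ be the simple root defining $P$, and put $o=eP$, $o'=s_\alpha P^-$. The $G$-orbit $O$ of $(o,o')$ is open in $D$, and $D_z\setminus O_z$ has codimension at least two in $D_z$. Indeed, the Schubert cells of codimension one and two in $M'$ are indexed by $s_\alpha$ and by elements $s_\beta s_\alpha$ with $s_\beta\in P$.
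\item[(S3)] In Harish-Chandra coordinates, $\det\theta$ is a constant multiple of $\rho^{-\iota}$.
\end{itemize}

\subsection{Irreducibility of the lifted Segre family}

\begin{lemma}\label{irr}
Let $M$ be irreducible. Let $X\to M$ and $X'\to M'$ be surjective morphisms from smooth irreducible projective varieties. Then the pull-back $\wt D\subset X\times X'$ of $D$ is reduced, and each of its components dominates $D$. If $n\ge2$, then $\wt D$ is irreducible.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{irr}]
Choose hypersurfaces $E,E'$ such that the two morphisms are smooth over $M^\circ=M\setminus E$ and $M'^\circ=M'\setminus E'$. A component of $\wt D$ lying over $E\times M'$ would have the form $E_1\times X'$. This is impossible, because $\rho(z,\cdot)\not\equiv0$ for every $z$. The same applies to $E'$, and the first assertion follows.

Let $n\ge 2$ and $O^\circ=O\cap(M^\circ\times M'^\circ)$. By Stein factorization, it suffices to show that the image $\Gamma$ of $\pi_1(O^\circ)$ in $\pi_1(M^\circ)\times\pi_1(M'^\circ)$ is the whole group. Both projections of $O^\circ$ have connected general fibres, so $\Gamma$ maps onto both factors. Hence $\Gamma\cap(\pi_1(M^\circ)\times1)$ is normal in $\pi_1(M^\circ)$.

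Let $z$ be a general point of a component of $E$. This component is infinite, so (S1) gives a point $\xi\in O_z\setminus E'$. A local section of $O\to M$ through $(z,\xi)$ lifts a small loop around $E$ to a loop whose second component is contractible in $M'^\circ$. Since $M$ is simply connected, such small loops normally generate $\pi_1(M^\circ)$. Thus $\Gamma$ contains $\pi_1(M^\circ)\times1$, and it is the whole group.
\end{proof}

\subsection{Degeneration to a smaller symmetric space}

\begin{lemma}\label{deg}
Fix a factor $M_b$. There are compact submanifolds $S\subset M$, $S'\subset M'$, and a one-parameter subgroup $\{\tau_t\}_{t\in\C^*}$ of $G$, with the following properties.
\begin{itemize}
\item[(i)] $S$ is the product of a proper submanifold of $M_b$ with the other factors. It is a Hermitian symmetric space of compact type, possibly a point, and it is homogeneous under a subgroup of $K$. The manifold $S'$ is identified with the conjugate of $S$. Moreover $S\times S'\subset D_b$, and the $G$-translates of $S\times S'$ fill a dense subset of $D_b$.
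\item[(ii)] On suitable big cells of $M$ and $M'$, the maps $\tau_t$ are linear and converge, as $t\to0$, to projections $q,q'$ onto big cells of $S,S'$.
\item[(iii)] Let $\Psi$ be a local holomorphic function on $S\times S'$, and let $C$ be an invariant endomorphism. At a general point, $C+A_{\Psi\circ(q,q')}$ is conjugate to
$$C_bI_{n-\dim S}\oplus(C|_S+A_\Psi).$$
Here $A_\Psi$ is formed with the metric $\omega|_S$ and is evaluated at the image point.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{deg}]
Let $\alpha$ be the simple root defining the factor $M_b$, and let $o=eP$, $o'=s_\alpha P^-$. Put $\tau_t=\alpha^\vee(t^{-1})$, let $G_0$ be its centralizer, and set $S=G_0o$, $S'=G_0o'$.

The weights of $\tau_t$ on $T_oM$, and also on $T_{o'}M'$, are the numbers $\<\beta,\alpha^\vee\>$, where $\beta$ runs over the roots of the nilradical of $P$. This nilradical is abelian, so $\alpha+\beta$ is never a root and all the weights are nonnegative. This gives (ii), for the big cells centred at $o$ and $o'$.

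The reflection $s_\alpha$ fixes the roots of $G_0$. Hence $S=G_0/(G_0\cap P)$ and $S'\cong G_0/(G_0\cap P^-)$. These are opposite parabolic subgroups of $G_0$ with abelian nilradicals, and $(o,o')$ lies in the open $G_0$-orbit of $S\times S'$. Together with (S2), this gives (i).

For (iii), note that $\theta^{-1}$ is an invariant section of $TM\boxtimes TM'$. By Schur's lemma,
$$\theta^{-1}=\sum_i v_i(z)\otimes v^i(\xi),$$
where $\sum v_i\otimes v^i\in\g\otimes\g$ is the Casimir element, suitably scaled on each simple factor. Decompose $\g=\bigoplus\g_k$ according to the weights of $\tau_t$. The Casimir element lies in $\bigoplus\g_k\otimes\g_{-k}$. For $k>0$, the fields in $\g_k$ are killed by both $dq$ and $dq'$, while $q$ and $q'$ are $\g_0$-equivariant. Therefore $(dq\otimes dq')\theta^{-1}$ is given by the $\g_0$-part of the Casimir element.

Let $\theta_S$ be the polarization of $\omega|_S$. At the base point, $\theta^{-1}$ is a sum over the roots $\beta$, and $\theta_S^{-1}$ is the partial sum over those orthogonal to $\alpha$. So the $\g_0$-part of the Casimir element gives $\theta_S^{-1}$, and
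$$(dq\otimes dq')\theta^{-1}=\theta_S^{-1}.$$
Define $J:TS\to TM$ by $\theta(Jw,v)=\theta_S(w,dq'v)$. The last identity says that $dq\circ J$ is the identity. The map $J$ respects the factors of $M$, and $A_{\Psi\circ(q,q')}=J\circ A_\Psi\circ dq$. Now (iii) follows from the splitting $TM=\ker dq\oplus\operatorname{im}J$.
\end{proof}

\section{An algebraicity lemma}

We shrink $U$ whenever convenient. We write $\C(F)$ for the field generated by the affine components of a map $F$.

\begin{lemma}\label{alg}
Assume \eqref{trace}, and let $F=F_j$ have rank $k$.
\begin{itemize}
\item[(a)] $F$ depends only on the projection $z_I$ of $z$ to a subproduct $M_I$ of dimension $k$. In particular, $k=n$ if $M$ is irreducible.
\item[(b)] The coordinates of $z_I$ are algebraic over $\C(F)$.
\item[(c)] If $k=n>p$, then the first derivatives of $F$ are algebraic over $\C(F)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{alg}]
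Equation \eqref{pol} is a rational identity in the $1$-jet of $(F_1,\dots,F_m)$ at $z$ and the $1$-jet of the conjugate map at $\xi$. Since $z$ and $\xi$ are independent, it holds on the product of the Zariski closure of these jets with its conjugate. On the diagonal of this product every summand is nonnegative, and hence bounded.

Let $Z$ be the Zariski closure of the $1$-jets of $F$. Write its points as $(z,y,\ell)$ with $\ell:T_zM\to T_y\P^N$. We have just shown that $\|\Lambda^p\ell\|$ is bounded on $Z$. By Maclaurin's inequality, so is $\|\Lambda^s\ell\|$ for every $s\ge p$.

Let $e_z:\g\to T_zM$ be the evaluation map. On the fibre of $Z$ over $y$, the function $\Lambda^s(\ell e_z)$ is bounded and regular, with values in a fixed vector space. It is therefore constant on each irreducible component. Thus
\begin{equation}\label{fin}
\Lambda^s(\ell e_z)\text{ takes finitely many values on each fibre of }Z\to\P^N\quad(s\ge p).
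\end{equation}

Take $s=k$. Where $\ell$ has rank $k$, the map $\Lambda^k(\ell e_z)$ determines $\mathfrak h=\ker(\ell e_z)$. So $\mathfrak h$ is constant along each connected fibre $V$ of $F$. Consequently the fields in $\mathfrak h$ are exactly those that are tangent to $V$ at all of its points, and $\mathfrak h$ is a subalgebra. It contains the isotropy algebra of $z$. Hence it is the isotropy algebra of $z_I$ for some subproduct $M_I$, which proves (a).

This description of $\mathfrak h$ persists on a Zariski open subset of $Z$. Since a parabolic subalgebra determines its fixed point, \eqref{fin} gives (b). Finally, for $p<n$ an injective map $\ell$ is determined by $\Lambda^p\ell$ up to a root of unity. So (b) and \eqref{fin} with $s=p$ give (c).
\end{proof}

\section{An inequality on algebraic covers: Proof of Theorem \ref{A}}

\subsection{Kernels and intersection numbers}
A \emph{cover} is a generically finite surjective morphism from a smooth irreducible projective variety. Let $\pi:X\to M$ and $\pi':X'\to M'$ be covers, not necessarily conjugate to each other. A \emph{kernel} is a nonzero section $\Phi$ of a bundle $L\boxtimes L'$ on $X\times X'$. It is \emph{free} if $\Phi(x,\cdot)\not\equiv0$ for every $x\in X$. Any kernel becomes free after blowing up $X$ and removing the fixed part of the divisors $\Phi(\cdot,\xi)=0$. This does not change $A_\Phi$.

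Call $f=\sum_k\mu_k\sigma_k$ \emph{admissible} if all $\mu_k\ge0$. For an invariant endomorphism $C$ and a real divisor class $N$ on $X$, put
$$\<f;C,N\>=\frac{\int_Xf(C+\beta)\,\pi^*\omega^n}{\int_X\pi^*\omega^n}.$$
Here $\beta$ is a smooth closed form in the class $N$, viewed as an endomorphism by means of $\pi^*\omega$, and $\fs$ represents the hyperplane class. This quantity is a nonnegative combination of intersection numbers of $N$ with nef classes. It is therefore independent of $\beta$, and it is unchanged by blowing up. It is also \emph{monotone}:
$$\<f;C,N_1\>\le\<f;C,N_2\>\quad\text{if $N_1,N_2$ are nef and $N_2-N_1$ is effective.}$$

Let $h_b$ be the class of $\pi^*\omega_b$, and let $\wt D_b$ be the pull-back of $D_b$ to $X\times X'$. As in Lemma \ref{irr}, $\wt D_b$ is reduced and its components dominate $D_b$. For a free kernel write
$$\operatorname{div}\Phi=\sum_b\mathcal D_b+R,$$
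where $\mathcal D_b$ is supported on $\wt D_b$ and $R$ has no component in any $\wt D_b$.

For general $\xi\in X'$, the divisor $\mathcal D_{b,\xi}\subset X$ is numerically equivalent to $a_bh_b$ for some $a_b\ge0$. If $\dim M_b\ge2$, this holds because $\mathcal D_b=a_b\wt D_b$ by Lemma \ref{irr}. If $M_b=\P^1$, the components of a general fibre of $X\to\P^1$ are numerically equivalent, and $a_b$ is the mean of their multiplicities in $\mathcal D_{b,\xi}$.

By freeness, $R_\xi$ avoids any given point for general $\xi$. So its class $N$ is nef, and $L\equiv\sum a_bh_b+N$. With $\wt C=C+\sum a_bA_{\rho_b}$ we have
\begin{equation}\label{split}
\<f;C,L\>=\<f;\wt C,N\>\ge f(\wt C).
\end{equation}

\subsection{The inequality}

\begin{proposition}\label{ineq}
There is $\delta\in(0,1]$, depending only on $M$, with the following property. Let $\Phi_j$ be free kernels, $C_j$ invariant endomorphisms and $f_j$ admissible functions, and define $L_j,N_j,\wt C_j$ as above. If $\sum_jf_j(C_j+A_{\Phi_j})$ is a real constant $c$, then
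\begin{equation}\label{strong}
c\le\sum_j\Big(\delta f_j(\wt C_j)+(1-\delta)\<f_j;\wt C_j,N_j\>\Big).
\end{equation}
In particular, by \eqref{split}, $c\le\sum_j\<f_j;C_j,L_j\>$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{ineq}]
We use induction on $n$; the case of a point is trivial. Fix $b$, and take $S,S'$ from Lemma \ref{deg}.

\smallskip
\emph{Step 1: degeneration.} Let $g\in K$ be general. Since $K$ is Zariski dense in $G$, Kleiman's theorem on general translates \cite{K} shows that the components $X_\nu$ of $\pi^{-1}(gS)$ are covers of $gS$. Likewise, fix one component $X'_0$ of $\pi'^{-1}(gS')$; it is a cover of $gS'$.

By Lemma \ref{deg}(i), $g(S\times S')$ is not contained in any proper subvariety of $D_b$ fixed in advance. So $X_\nu\times X_0'$ lies in exactly one component of $\wt D_b$ and in no other component of $\operatorname{div}\Phi_j$. Let $a_{j\nu}$ be the order of $\Phi_j$ along that component, and put
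$$\Psi_{j\nu}=(\Phi_j/\rho_b^{a_{j\nu}})|_{X_\nu\times X_0'},\qquad C_{j\nu}=C_j+a_{j\nu}A_{\rho_b}.$$
Then $\Psi_{j\nu}$ is a kernel. Indeed, if $\dim M_b\ge2$, then $a_{j\nu}=a_{jb}$ and the quotient is holomorphic everywhere. If $M_b=\P^1$, then $\wt D_b$ is smooth along $X_\nu\times X_0'$, so the quotient is holomorphic near this set. In the latter case $h_b$ is trivial on $X_\nu$. So in both cases the first line bundle of $\Psi_{j\nu}$ has the nef class $(L_j-a_{jb}h_b)|_{X_\nu}$.

Near a general point of $X_\nu\times X_0'$, identify $X\times X'$ with an open subset of $M\times M'$. Pull back the given identity by $g\tau_tg^{-1}$ and let $t\to0$. The form $\theta$ and the endomorphisms $C_{j\nu}$ are $G$-invariant. By Lemma \ref{deg}(ii) and (iii), we obtain
$$\sum_jf_{j\nu}(C_{j\nu}|_{gS}+A_{\Psi_{j\nu}})=c,\qquad
f_{j\nu}(T)=f_j\big((C_{j\nu})_bI_{n-\dim S}\oplus T\big).$$
The functions $f_{j\nu}$ are admissible. Make the kernels $\Psi_{j\nu}$ free, and apply the induction hypothesis and monotonicity. This gives
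\begin{equation}\label{nu}
c\le\sum_j\big\<f_{j\nu};\,C_{j\nu}|_{gS},\,(L_j-a_{jb}h_b)|_{X_\nu}\big\>.
\end{equation}

Now average \eqref{nu} over $\nu$, with weights proportional to the degrees of the covers $X_\nu$. In the result we may replace $a_{j\nu}$ by $a_{jb}$. There is something to check only when $M_b=\P^1$. In that case the $X_\nu$ are numerically equivalent and $n-\dim S=1$. So the right side of \eqref{nu} is an affine function of the $a_{j\nu}$, with coefficients independent of $\nu$.

Let $\beta_j$ be a K\"ahler form in the class $N_j+\varepsilon\cdot(\text{ample})$, and let $\Pi$ be the orthogonal projection onto $T(gS)$. We have shown that
\begin{equation}\label{mean}
c\le\sum_j\ \operatorname*{mean}_{\pi^{-1}(gS)}\ f_j(\wt C_j+\Pi\beta_j\Pi),
\end{equation}
where the mean is taken with respect to the pulled-back volume form of $gS$.

\smallskip
\emph{Step 2: averaging.} Choose an orthonormal basis $\{e_i\}$ of $T_zM$ adapted to the factors. Expanding principal minors gives
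\begin{equation}\label{W}
f(C+\beta)=f(C)+\sum_{k\ge1}\operatorname{tr}(W_k\,\Lambda^k\beta).
\end{equation}
For $f=\sigma_p$, the operator $W_k$ multiplies $e_I\in\Lambda^kT_zM$ by $\sigma_{p-k}$ of the eigenvalues of $C$ with indices outside $I$. In general, $W_k$ is a nonnegative scalar on each summand $\bigotimes_b\Lambda^{k_b}TM_b$. It therefore commutes with $\Lambda^k\Pi$. Replacing $\beta$ by $\Pi\beta\Pi$ in \eqref{W} amounts to replacing $W_k$ by $W_k\Lambda^k\Pi$.

Let $E_k$ be the average of $\Lambda^k\Pi$ over the isotropy group $K_z$ and over $b$. A vector fixed by $E_k$ lies in $\Lambda^k$ of the intersection of the images of all these projections. This intersection is zero, because $K_z$ acts irreducibly on each $TM_b$. Hence $E_k\le1-\delta$ for all $k\ge1$ and some $\delta>0$. So, for $\beta\ge0$, the average of $f(C+\Pi\beta\Pi)$ is at most
$$\delta f(C)+(1-\delta)f(C+\beta).$$

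Integrate \eqref{mean} over $g\in K$, and average over $b$. Since $S$ is homogeneous under a subgroup of $K$, Fubini's theorem turns the right side into the mean over $X$ of the averages just estimated. Letting $\varepsilon\to0$ gives \eqref{strong}.
\end{proof}

\subsection{The equality case}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{alg}(a),(b) and the hypothesis, the field generated by $z_I$ and $F_j$ has transcendence degree $\dim M_I$. So each $F_j$ is algebraic. Choose a cover $X$ on which all the $F_j$ are morphisms, and let $X'$ be its conjugate. The kernels $\Phi_j$ are free, since $\Phi_j(x,\bar x)>0$, and they satisfy \eqref{pol}. We apply Proposition \ref{ineq} with $C_j=0$ and $f_j=\lambda_j\sigma_p$.

Integrating \eqref{pol} over the diagonal of $X\times X'$ gives
$$\binom np=\sum_j\lambda_j\<\sigma_p;\wt C_j,N_j\>.$$
Compare this with \eqref{strong} and \eqref{split}. We find that
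$$\<\sigma_p;\wt C_j,N_j\>=\sigma_p(\wt C_j)\quad\text{for every }j.$$
The left side is positive because $\operatorname{rank}F_j\ge p$. Thus $\wt C_j$ has rank at least $p$, and the operator $W_1$ in \eqref{W} is positive definite. Applying \eqref{W} to K\"ahler classes that tend to $N_j$, we get $N_j\cdot(\pi^*\omega)^{n-1}=0$.

For general $\xi$, freeness shows that $R_{j,\xi}$ contains none of the finitely many divisors contracted by $\pi$. So $R_{j,\xi}=0$. Any component of $R_j$ would then have the form $X\times E'$, contradicting $\Phi_j(x,\bar x)>0$. Therefore $\Phi_j$ vanishes only on $\bigcup\wt D_b$.

Let $x$ be general and $u\in T_xM_b$. The rational function $\xi\mapsto\partial_u\log\Phi_j(x,\xi)$ on $X'$ has poles only on $\wt D_{b,x}$, since $u$ is tangent to the other divisors $\wt D_{b'}$. It is thus locally constant on the general fibres of $X'\to M_b'$. So $F_j^*\fs$ has no terms that mix different factors. Being closed, it is locally a sum $\sum_b\eta_{jb}$ of forms pulled back from the factors.

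If $\dim M_b\ge2$, then $\partial_u\log(\Phi_j/\rho_b^{a_{jb}})$ has no poles at all. Hence $\eta_{jb}=a_{jb}\omega_b$, and $a_{jb}$ is an integer.

If $M_b=\P^1$, fix the other variables at a general point. Then \eqref{trace} reads $\sum_j\mu_j\eta_{jb}=\mu\,\omega_b$ for some constant $\mu$. Here $\mu_j$ is $\lambda_j$ times $\sigma_{p-1}$ of the remaining eigenvalues of $F_j^*\fs$, and it is positive because $\operatorname{rank}F_j\ge p$. By (HY), applied to the restrictions of the $F_j$ to this line, each $\eta_{jb}$ is a nonnegative integral multiple of $\omega_b$. So every $F_j$ is standard.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{A}, $F_j$ extends to a nonconstant standard map. As $M$ is irreducible, this map is an embedding. Its image lies in $Y_j$, and $\dim Y_j\le n$, so the image is $Y_j$.
\end{proof}

\section{Images of arbitrary dimension: Proof of Theorem \ref{B}}

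By (HY) we may assume that $2\le p\le\iota-2$. Since $\iota\le n+1$, we have $p<n$. After rescaling the $\lambda_j$, we may also assume that $\theta=\theta_\rho$.

\subsection{Levi rank}
Let $\{Q=0\}$ be a smooth hypersurface in a product of two complex manifolds. Its \emph{Levi rank} at a point is the largest $k$ for which
$$\partial Q\wedge\partial'Q\wedge(\partial\partial'Q)^{k-1}\ne0.$$
If $\partial Q$ and $\partial'Q$ are nonzero, the Levi rank is $1+\operatorname{rank}\gamma$, where $\gamma$ is the restriction of $\partial\partial'Q$ to $\H\times\H'=\ker\partial Q\times\ker\partial'Q$. The Levi rank is lower semicontinuous under deformations of the hypersurface. We have
\begin{equation}\label{pole}
\theta_Q^k=-k\,\frac{\partial Q\wedge\partial'Q\wedge(\partial\partial'Q)^{k-1}}{Q^{k+1}}+\frac{(\partial\partial'Q)^k}{Q^k}.
\end{equation}
So $\theta_Q^k$ has a pole of order $k+1$ exactly when the generic Levi rank is at least $k$.

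Let $r$ be the Levi rank of $D$ along the orbit $O$, where $\partial\rho$ and $\partial'\rho$ do not vanish. The matrix
$\left(\begin{smallmatrix}\rho&\rho_\xi\\ \rho_z&\rho_{z\xi}\end{smallmatrix}\right)$
has rank $r+1$ on $O$, and its determinant is $\rho^{n+1}\det\theta$. Hence $\det\theta$ has a pole of order at most $r+1$. By (S3),
\begin{equation}\label{r}
r-1\ge\iota-2\ge p.
\end{equation}

\subsection{Foliated models}
By Lemma \ref{alg}, the field $\mathcal K_j$ generated by $z$, $F_j$ and the first derivatives of $F_j$ is a finite extension of $\C(F_j)$. Differentiating minimal polynomials shows that $\mathcal K_j$ is stable under the derivations $\partial/\partial z_k$. Let $Y_j$ be the normalization in $\mathcal K_j$ of the Zariski closure of $F_j(U)$. Let $X$ be a smooth projective model of the compositum of the $\mathcal K_j$ that maps to $M$ and to every $Y_j$. These varieties may have dimension greater than $n$. We write $\pi$ for their (rational) maps to $M$, and $X',Y_j'$ for their conjugates.

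The derivations define foliations of rank $n$ on $X$ and on $Y_j$. On a Zariski open set, which we call the \emph{regular part}, the foliation is nonsingular and $\pi$ is a local biholomorphism on the leaves. The set $U$ lifts to a Zariski dense piece of a leaf. From now on $\partial$, $\partial'$ and Levi ranks are taken along the leaves. By Zariski density,
\begin{equation}\label{leaf}
\sum_j\lambda_j\theta_{\Phi_j}^p=\theta^p\quad\text{on }X\times X'.
\end{equation}
Restricting to the diagonal gives
\begin{equation}\label{bound}
\lambda_jF_j^*\fs^p\le\pi^*\omega^p\quad\text{on every $p$-plane tangent to the foliation of }Y_j.
\end{equation}

The leafwise derivatives of $F_j$ at a general point span the linear span of $F_j(Y_j)$, since this open condition holds on the dense leaf. Therefore
\begin{equation}\label{nd}
\Phi_j(x,\cdot)\not\equiv0\text{ on the leaf through a general point of $Y_j'$, for every }x\in Y_j.
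\end{equation}

\begin{lemma}\label{tame}
Let $E$ be a prime divisor of $Y_j$, or a germ of a hypersurface in the regular part. Near a general point of $E$, the variety $Y_j$ is fibred by $(n-1)$-dimensional submanifolds $V_t$ tangent to the foliation, in such a way that $E$ is a union of fibres and $\pi$ is an immersion on each fibre. In particular, $\dim\pi(E)\ge n-1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tame}]
Since $Y_j$ is normal, near a general point of $E$ it is smooth, $\pi$ is holomorphic, and the saturated foliation is nonsingular. There $E$ is either transverse to the leaves or a union of leaves. This gives the fibration. In the regular part the immersion property is clear.

If $E$ is a prime divisor, then $F_j|_E$ is an immersion at a general point, because $F_j$ is finite on $Y_j$. Suppose that $d\pi(v)=0$ for a nonzero vector $v$ tangent to a fibre $V_t\subset E$. As $p\le n-1$, there is a $p$-plane tangent to $V_t$ that contains $v$. On this plane $\pi^*\omega^p=0$ and $F_j^*\fs^p>0$. This contradicts \eqref{bound}, which extends to $E$ by continuity.
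\end{proof}

\subsection{The equation along the Segre family}
By Lemma \ref{irr}, $\wt D\subset X\times X'$ is irreducible. Write $\Phi_j=\rho^{a_j}R_j$ with $R_j|_{\wt D}\not\equiv0$. By \eqref{pole} and \eqref{r}, the poles of order $p+1$ of \eqref{leaf} along $\wt D$ give
\begin{equation}\label{sum}
\sum_j\lambda_ja_j^p=1.
\end{equation}
In the next lemma, $\H$, $\H'$ and $\gamma$ refer to $Q=\rho$.

\begin{lemma}\label{vert}
Let $\Sigma$ be a prime divisor of $\wt D$ that dominates both $X$ and $X'$. Suppose that $R_j$ vanishes on $\Sigma$ for some $j$ with $a_j>0$. Then either $\H\subset T\Sigma$ or $\H'\subset T\Sigma$ at the general points of $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{vert}]
Put $\eta=\sum_l\lambda_la_l^{p-1}\theta_{R_l}$. Substitute $\theta_{\Phi_l}=a_l\theta+\theta_{R_l}$ in \eqref{leaf} and use \eqref{sum}. The only term that can have a pole of order $p$ along $\wt D$ is $p\,\theta^{p-1}\wedge\eta$. By \eqref{pole},
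$$\gamma^{p-2}\wedge\eta=0\quad\text{on }\H\times\H'.$$

We claim that $\eta=0$ on $\H\times\H'$. Choose bases in which $\gamma=\sum_{i<r}e_i\wedge e_i'$. For $i\ne k$, by \eqref{r} there is a set $I\subset\{1,\dots,r-1\}\setminus\{i,k\}$ with $p-2$ elements. The coefficient of $e_{I\cup i}\wedge e'_{I\cup k}$ gives $\eta_{ik}=0$. The diagonal coefficients give $\eta_{ii}=0$ for $i\ge r$. They also give $\sum_{i\in I}\eta_{ii}=0$ for every $I\subset\{1,\dots,r-1\}$ with $p-1$ elements. Since $1\le p-1<r-1$, the claim follows.

A general point of $\Sigma$ lies in the regular parts and, by (S2), over $O$. Let $h$ be a local equation of $\Sigma$ in $\wt D$. Suppose that $dh$ is nonzero on both $\H$ and $\H'$. Since $\operatorname{rank}\gamma\ge2$, there are local sections $u$ of $\H$ and $v=\sum v_k\,\partial/\partial\xi_k$ of $\H'$ with
$$uh\ne0,\qquad vh\ne0,\qquad \gamma(u,v)\equiv0\text{ on }\wt D.$$
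Put $w=\sum(uv_k)\,\partial/\partial\xi_k$. For any function $\phi$ we have $uv\phi=(\partial\partial'\phi)(u,v)+w\phi$. Taking $\phi=\rho$ shows that $w$ is tangent to $\wt D$. Let $b_l\ge0$ be the order of $R_l|_{\wt D}$ along $\Sigma$. On $\wt D$ we then have
$$\theta_{R_l}(u,v)=uv\log R_l-w\log R_l=-b_l\frac{(uh)(vh)}{h^2}+O\Big(\frac1h\Big).$$
As $\sum\lambda_la_l^{p-1}b_l>0$, this contradicts $\eta(u,v)=0$.
\end{proof}

\subsection{Exclusion of other factors}

\begin{proposition}\label{levi}
Suppose that $a_j>0$, and put $Y=Y_j$. Then $\pi$ is a morphism on $Y$. Moreover, every component $\Delta$ of $\{\Phi_j=0\}\subset Y\times Y'$ that is not contained in $\wt D$ has Levi rank at least $p$ at its general points.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{levi}]
Since $a_j>0$, the section $\Phi_j$ vanishes wherever $\rho$ does. Suppose that the graph of $\pi$ had a fibre of positive dimension over some $y\in Y$. This fibre would meet every ample divisor $D_\xi$, so that $\Phi_j(y,\cdot)\equiv0$. But $\Phi_j(y,\bar y)>0$. As $Y$ is normal, $\pi$ is a morphism. We keep the notation $\wt D$ for the pull-back of $D$ to $Y\times Y'$.

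The inequality $\Phi_j(y,\bar y)>0$ also shows that $\Delta$ dominates both factors. By Lemma \ref{tame}, the image in $M$ of a general fibre $\Delta_\xi$ has positive dimension, so it meets $D_\xi$. Hence $\Delta\cap\wt D$ is not empty. Let $\Sigma$ be one of its components; it has codimension two in $Y\times Y'$.

\smallskip
\emph{Step 1.} We claim that, after possibly interchanging the factors, $\Sigma$ dominates $Y'$ and the following holds near a general point $(x_0,\xi_0)$ of $\Sigma$. If $\Lambda$ is the local leaf through $\xi_0$, then there is a hypersurface $E$ as in Lemma \ref{tame} such that
\begin{equation}\label{E}
\wt D\cap(E\times\Lambda)\subset\Delta.
\end{equation}

Suppose first that $\Sigma$ does not dominate $Y$. The fibres of $\wt D\to Y$ are divisors in $Y'$. So the image of $\Sigma$ is a prime divisor $E$, and $\Sigma$ is a component of $\wt D\cap(E\times Y')$. If $\Sigma$ did not dominate $Y'$, it would be a product $E\times E'$ of divisors. The image of $E'$ would then lie in $D_z$ for all $z\in\pi(E)$, contrary to Lemma \ref{tame} and (S1). This proves the claim in this case.

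Suppose next that $\Sigma$ dominates both factors. Apply Lemma \ref{vert} to a component of its preimage in $X\times X'$ that dominates $\Sigma$ and both factors. We may then assume that $\H'\subset T\Sigma$. Now $\H'$ is the tangent space to the fibres of the submersion $\wt D\cap(Y\times\Lambda)\to Y$. So $\Sigma\cap(Y\times\Lambda)$ is locally the preimage of a hypersurface $E$ in the regular part of $Y$. This proves the claim.

\smallskip
\emph{Step 2.} Let $V_t$ be the fibration given by Lemma \ref{tame}, with $E=\{t_1=0\}$ and $x_0\in V_0$. By (S2), a general point of $\wt D\cap(E\times\Lambda)$ lies over $O$. At such a point $\partial\rho|_{V_0}\neq0$, for otherwise $\pi(V_0)$ would lie in infinitely many of the divisors $D_\xi$. Restriction to a hypersurface in the first factor then lowers the Levi rank by at most one. So $\wt D\cap(V_0\times\Lambda)$ has Levi rank at least $r-1\ge p$ in $V_0\times\Lambda$.

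Take a local branch of $\Delta\cap(Y\times\Lambda)$ that contains the left side of \eqref{E}. By \eqref{nd}, $t_1$ does not vanish identically on this branch. Pass to its normalization, and to a general point of a divisor lying over $\wt D\cap(E\times\Lambda)$. There the normalization is smooth, and this divisor maps locally biholomorphically onto its image. We can write $t_1=s^e$, where $s$ is a local equation of the divisor, and the functions $s,t_2,t_3,\dots$ have independent differentials.

The level sets of these functions map to a holomorphic family of smooth hypersurfaces in the slices $V_t\times\Lambda$. One member of the family is a piece of $\wt D\cap(V_0\times\Lambda)$. By semicontinuity, the nearby members have Levi rank at least $p$. They sweep out an open subset of $\Delta\cap(Y\times\Lambda)$.

Since $\xi_0$ is general, this open subset contains general points of $\Delta$. At such a point a reduced equation $Q$ of $\Delta$ has $\partial'Q\ne0$, by \eqref{nd}. So $Q$ is also a reduced equation on the slice. The form $\partial Q\wedge\partial'Q\wedge(\partial\partial'Q)^{p-1}$ is nonzero on the slice, and hence on the product of leaves that contains it.
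\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $a_j>0$, and suppose that a component $\Delta$ as in Proposition \ref{levi} exists. Choose a prime divisor of $X\times X'$ that dominates $\Delta$. It dominates both factors, it is different from $\wt D$, and its Levi rank is at least $p$. Let $Q$ be its local equation, and let $b_l\ge0$ be the order of $\Phi_l$ along it. Then $b_j>0$.

By \eqref{pole}, the left side of \eqref{leaf} has the same pole of order $p+1$ along this divisor as $(\sum\lambda_lb_l^p)\,\theta_Q^p$. This pole is nonzero, while the right side of \eqref{leaf} is regular there. So no such $\Delta$ exists.

It follows that $R_j$ has no zeros on $X\times X'$ whenever $a_j>0$. Then $\partial\log R_j(x,\cdot)$ is holomorphic on the compact manifold $X'$, and hence constant. Thus $F_j^*\fs=a_j\omega$. By \eqref{sum} and \eqref{main}, the nonnegative forms $\lambda_jF_j^*\fs^p$ with $a_j=0$ add up to zero. Since every $F_j$ has rank at least $p$, there are no such indices.
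\end{proof}

\section{A single volume-preserving map: Proof of Theorem \ref{C}}

Let $\{s_a\}$ be a basis of $H^0(M,K_M^{-1})$ that is orthonormal for a $K$-invariant inner product. In local coordinates, the density of $\omega^n$ is a constant multiple of $(\sum|s_a|^2)^{-1}$. Let $\Gamma_I$ be the components of $F\wedge\partial_1F\wedge\dots\wedge\partial_nF$, where $F$ is written homogeneously. The hypothesis becomes
$$\|F\|^{2n+2}=c\sum_{a,I}|s_a\Gamma_I|^2 .$$
Polarizing, we see that the functions $s_a\Gamma_I$ span the same space as the monomials of degree $n+1$ in $F$. So $s_a\Gamma_I=P_{aI}(F)$ for forms $P_{aI}$ of degree $n+1$ that have no common zero on the Zariski closure $Y$ of $F(U)$. This has two consequences.

First, the matrix $(P_{aI})$ has rank one at every point of $Y$. Its column space defines a morphism $\pi$ from $Y$ to the anticanonically embedded manifold $M$, and $\pi\circ F=\mathrm{id}$.

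Second, regard the rational functions on $Y$ as meromorphic functions on $U$, by means of $F$. If $s\in H^0(M,K_M^{-1})$ and $h_1,\dots,h_n$ are affine coordinates on a standard chart of $\P^N$, then
$$\<s,dh_1\wedge\dots\wedge dh_n\>$$
is regular on the part of $Y$ in that chart. By the Leibniz rule, it is regular at $y\in Y$ for all $h_1,\dots,h_n\in\mathcal O_{Y,y}$.

Let $w$ be Harish-Chandra coordinates around $\pi(y)$. The functions $w_i\circ\pi$ belong to $\mathcal O_{Y,y}$, and $s=\partial_{w_1}\wedge\dots\wedge\partial_{w_n}$ is a global section of $K_M^{-1}$. Take $n-1$ of the functions $h_i$ from among the $w_i$. We find that each $\partial/\partial w_i$ preserves $\mathcal O_{Y,y}$. Hence $\g$ acts on the compact variety $Y$ by regular vector fields.

This action integrates to an action of $G$, for which $F$ is locally equivariant. The isotropy group of a point $z\in U$ is connected, and its Lie algebra vanishes at $F(z)$. So this group fixes $F(z)$, and $g z\mapsto gF(z)$ extends $F$ holomorphically to $M$. The image is a projective variety of dimension $n$, and Theorem \ref{A} shows that $F$ is standard. \qed

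\end{document}
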